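\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openquestion}{Open Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Sw}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\om}{\omega_{N-1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title[Best constants for general homogeneous operators]{Best constants in critical Sobolev embeddings for general homogeneous operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E35, Secondary 35A23}

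\begin{document}

\begin{abstract}
Let $A$ be a homogeneous Fourier multiplier of order $m\in(0,N]$ on $\R^N$, acting between finite-dimensional spaces with arbitrary norms, and let $p=N/m$. We show that one number, defined by a minimization problem on the unit sphere, gives the best constant in the estimate of $\|u\|_{L^\infty}$ by $\|Au\|_{L^{p,1}}$. For elliptic $A$ and $p>1$ it also gives the best exponent in the Moser--Adams inequality. In particular, the constant of Shafrir and Spector in
\[
\|u\|_{L^\infty}\le c_k\int_{\R^N}|\nabla^k(-\Delta)^{(N-k)/2}u|
\]
is optimal for every $k$, which answers their question about odd $N-k$. We prove that $c_k$ is attained only for $k=1$, and for $k\ge2$ we find the remainder term with its sharp asymptotic constant. We also answer their question about the $BMO$ endpoint.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $N\ge2$, $0<m\le N$ and $p=N/m$. This is the critical relation between order and integrability in Sobolev's theorem. If $p=1$, a compactly supported function with $m$ derivatives in $L^p$ is bounded, while if $p>1$ it is in general only exponentially integrable. The optimal constants in both statements depend on the expression used to measure the $m$ derivatives. They have been computed for a number of particular expressions, and our purpose is to obtain them from a single formula.

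Consider first $p=1$. For an integer $0\le k\le m$ write
\[
A_{k,m}=\nabla^k(-\Delta)^{(m-k)/2},\qquad A_k=A_{k,N},
\]
where $k$-tensors carry the Euclidean norm of $\R^{N^k}$. Let $\Sph$ be the unit sphere of $\R^N$ and $\om$ its area. The inequality
\begin{equation}\label{eq:SS}
\|u\|_{L^\infty}\le c_k\int_{\R^N}|A_ku|\,dx,\qquad u\in C_c^\infty(\R^N),
\end{equation}
was studied for $k=N$ by Shafrir \cite{Sh}, following work of Humbert and Nazaret in the plane. He showed that the best constant is given by $c_N^{-1}=\om\big|\nabla^N\log|x|\big|_{|x|=1}$ and is not attained in $W^{N,1}(\R^N)$. Shafrir and Spector \cite[Theorem 1.1]{SS} then proved \eqref{eq:SS} for $1\le k\le N-1$ with
\[
c_k^{-1}=\gamma(N-k)\sqrt{\lambda_N^{k-N,k}}.
\]
Here $\gamma(\alpha)=\pi^{N/2}2^\alpha\Gamma(\frac\alpha2)/\Gamma(\frac{N-\alpha}2)$ is the constant in the Riesz potential $I_\alpha g=\gamma(\alpha)^{-1}|x|^{\alpha-N}*g$, and $\lambda_N^{s,k}=\big|\nabla^k|x|^s\big|^2_{|x|=1}$ is computed in \cite{MSS}. They proved that $c_k$ is optimal when $N-k$ is even, and asked whether it is optimal when $N-k$ is odd \cite[Open Question 1]{SS}. For general operators the known results are qualitative. Bousquet and Van Schaftingen \cite{BVS} proved an estimate $\|u\|_{L^\infty}\le C\|Au\|_{L^1}$ for elliptic canceling differential operators of order $N$. Rai\c{t}\u{a} \cite{Ra} showed that, among elliptic operators, it holds exactly for the weakly canceling ones; see also \cite{Sto}.

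We work in the following setting. The spaces $V=\R^d$ and $E=\R^n$ carry arbitrary norms, both written $|\cdot|$. An \emph{operator of order $m$} is a map from $V$-valued to $E$-valued functions of the form
\[
\widehat{Au}(\xi)=a(\xi)\widehat u(\xi),
\]
where the matrix $a$ is smooth on $\R^N\setminus\{0\}$, positively homogeneous of degree $m$, and satisfies $a(-\xi)=\overline{a(\xi)}$. We call $A$ \emph{elliptic} if $a(\xi)$ is injective for all $\xi\neq0$. We call it \emph{isotropic} if $V=\R$ and $|A(u\circ Q)|=|Au|\circ Q$ for all $u$ and all $Q\in O(N)$. Let $\cU$ be the space of functions
\[
U(x)=v_U\log\frac1{|x|}+w\Big(\frac x{|x|}\Big),\qquad v_U\in V,\quad w\in C^\infty(\Sph;V).
\]
For such $U$ the function $AU$ is smooth and homogeneous of degree $-m$ away from the origin, and we define
\begin{equation}\label{eq:Lambda}
\Lambda(A)=\inf\big\{\|AU\|_{L^p(\Sph)}:\ U\in\cU,\ |v_U|=1\big\}.
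\end{equation}
Finally, $f^*$ denotes the nonincreasing rearrangement of $|f|$, and
$\|f\|_{L^{p,1}}=\int_0^\infty s^{1/p-1}f^*(s)\,ds$. Thus $L^{1,1}=L^1$, with the same norm.

\begin{theorem}\label{thm:main}
Let $A$ be any operator of order $m\in(0,N]$ and $p=N/m$. Then
\begin{equation}\label{eq:main}
N^{1/p'}\Lambda(A)\,\|u\|_{L^\infty}\le\|Au\|_{L^{p,1}}\qquad\text{for all }u\in C_c^\infty(\R^N;V),
\end{equation}
and $N^{1/p'}\Lambda(A)$ cannot be replaced by a larger number. In particular, for $m=N$ the best constant in $\|u\|_{L^\infty}\le C\|Au\|_{L^1}$ is $1/\Lambda(A)$. If $A$ is isotropic, then
\begin{equation}\label{eq:iso}
\Lambda(A)=\om^{1/p}\,\big|A\log|x|\big|_{|x|=1}.
\end{equation}
\end{theorem}

No ellipticity or cancellation is assumed: an estimate of this form holds if and only if $\Lambda(A)>0$. Formula \eqref{eq:iso} covers every rotation invariant norm on tensors. For example, the Hessian in the plane with the Schatten $r$-norm has $\Lambda=2^{1+1/r}\pi$, which for $r=1$ is the critical value $4\pi$ of \cite{ABC}. It also answers the question of Shafrir and Spector.

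\begin{corollary}\label{cor:SS}
If $k\ge0$ is an integer and $0<m-k<N$, then
\[
\Lambda(A_{k,m})=\om^{-1/p'}\gamma(m-k)\sqrt{\lambda_N^{k-m,k}}.
\]
The constant $c_k$ in \eqref{eq:SS} is optimal for every $k\in\{1,\dots,N\}$.
\end{corollary}

We next ask how nearly \eqref{eq:SS} can be an equality. As in \cite{SS}, let $X^{N,k}\subset C_0(\R^N)$ be the completion of $C_c^\infty(\R^N)$ in the norm $\|A_ku\|_{L^1}$. The scale invariant quantity
\[
\cL(u)=\log\frac{\|\nabla u\|_{L^\infty}\|u\|_{L^1}^{1/N}}{\|u\|_{L^\infty}^{1+1/N}}
\]
measures the number of scales over which $u$ is spread. Put
\[
D_k(L)=\inf\Big\{\frac{c_k\|A_ku\|_{L^1}}{\|u\|_{L^\infty}}-1:\ 0\neq u\in C_c^\infty(\R^N),\ \cL(u)\le L\Big\}.
\]
The tensor $T_k(s)=s^{-1}\nabla^k|x|^s\big|_{x=e_1}$ is a polynomial in $s$ that does not vanish at $s=k-N$. We set
\[
\sigma_k=\bigg|\frac d{ds}\frac{T_k(s)}{|T_k(s)|}\bigg|_{s=k-N}.
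\]

\begin{theorem}\label{thm:rem}
\emph{(i)} Let $2\le k\le N$. Then $\sigma_k>0$ and
\[
\lim_{L\to\infty}L^2D_k(L)=2\pi^2\sigma_k^2 .
\]
Moreover, \eqref{eq:SS} is strict for every nonzero $u\in X^{N,k}$.

\emph{(ii)} Let $k=1$. A function $u\in X^{N,1}$ gives equality in \eqref{eq:SS} if and only if $(-\Delta)^{(N-1)/2}u$ is, up to sign, radial and nonincreasing about some point. Every $u=I_{N-1}g$ with $g\in C_c^\infty(\R^N)$ radial and nonincreasing is such a function.
\end{theorem}

For instance, $T_2(s)=\operatorname{diag}(s-1,1,\dots,1)$ gives $\sigma_2^2=1/(N^2(N-1))$. In the plane we obtain
\[
\int_{\R^2}|\nabla^2u|\ge2\sqrt2\,\pi\Big(1+\frac{\pi^2/2-o(1)}{\cL(u)^2}\Big)\|u\|_{L^\infty}\qquad\text{as }\cL(u)\to\infty,
\]
and $\pi^2/2$ is optimal. The remainder is analogous to the logarithmic one found by Brezis and Marcus \cite{BM} for Hardy's inequality.

We turn to exponential integrability for $p>1$. The best exponent was found by Moser \cite{Mo} for $\nabla$, and by Adams \cite{Ad} for integer powers of the Laplacian and their gradients. Shafrir and Spector \cite[Theorems 1.3 and 1.4]{SS} found it for $A_{k,m}$ with $m-k$ an even integer. Fractional Laplacians were treated in \cite{Ma,FM2}. Fontana and Morpurgo \cite{FM1} treated scalar elliptic operators and a class of vector-valued ones. These proofs represent $u$ by a specific kernel. An overdetermined system has many left inverses, however, and the best one depends on $p$ and on the norms. The number $\Lambda(A)$ takes this choice into account.

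\begin{theorem}\label{thm:adams}
Let $A$ be an operator of order $m\in(0,N)$, $p=N/m$, and
\[
\beta(A)=N\Lambda(A)^{p'}.
\]
Suppose that $A$ is elliptic, in which case $\beta(A)>0$, or that $A$ is a differential operator and $V=\R$. Then there is $C=C(A)$ such that
\begin{equation}\label{eq:adams}
\int_\Omega\exp\big(\beta(A)|u|^{p'}\big)\,dx\le C|\Omega|
\end{equation}
for every open set $\Omega$ of finite measure and every $u\in C_c^\infty(\Omega;V)$ with $\|Au\|_{L^p(\R^N)}\le1$. For any operator $A$ of order $m$ and any nonempty $\Omega$, the supremum of these integrals is infinite if $\beta(A)$ is replaced by a larger number.
\end{theorem}

By Corollary \ref{cor:SS}, the formula of \cite[Theorem 1.4]{SS} is therefore valid and sharp for all real $m\in(k,N)$, with no parity condition.

\begin{remark}\label{rem:korn}
The function $w$ in \eqref{eq:Lambda} is needed in general, and we have no closed form for $\Lambda(A)$ for arbitrary $A$. Consider the symmetric gradient on $\R^2=\mathbb C$ with Euclidean norms, so that $|Au|^2=2(\operatorname{Re}u_z)^2+2|u_{\bar z}|^2$. After a rotation, $U=\log|z|+\sum_j w_je^{ij\theta}$. Keeping only the frequencies $\pm1$ of $\operatorname{Re}U_z$ and the frequencies $1,3$ of $U_{\bar z}$ gives
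\[
\int_\Sph|AU|^2\ge2\pi\big(\tfrac12+\operatorname{Re}w_2\big)^2+4\pi\big(\tfrac14+|w_2|^2\big)\ge\frac{4\pi}3,
\]
with equality for $w=-\frac16e^{2i\theta}$. So the best exponent is $8\pi/3$, whereas $w=0$ would suggest $3\pi$.
\end{remark}

The last case is $k=0$, $m=N$, where boundedness fails and $BMO$ takes the place of $L^\infty$. Let $\Phi$ be the multiple of $\log(1/|x|)$ with $(-\Delta)^{N/2}\Phi=\delta_0$. For a finite signed measure $\mu$ define the potential
\[
u_\mu(x)=\int_{\R^N}\big(\Phi(x-y)-\Phi(y)\one_{\{|y|>1\}}\big)\,d\mu(y).
\]
Give the Hardy space $\mathcal H^1$ the norm $\int|(f,\mathcal Rf)|$, where $\mathcal R=\nabla I_1$ and the pair is measured in the Euclidean norm. Give $BMO$ the dual seminorm. In \cite{SS} it is shown that $|u_\mu|_{BMO}\le c_1|\mu|(\R^N)$, and Open Question 2 there asks whether $c_1$ is optimal.

\begin{theorem}\label{thm:bmo}
For every finite signed measure $\mu$ and every $x_0\in\R^N$,
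\[
c_1\max\big\{|\mu(\R^N)|,|\mu(\{x_0\})|\big\}\le|u_\mu|_{BMO}\le\frac{c_1}2\Big(|\mu|(\R^N)+|\mu(\R^N)|\Big).
\]
Hence $c_1$ is optimal and is attained by every nonnegative measure. For measures of total mass zero the optimal constant is $c_1/2$, attained by $\delta_x-\delta_y$.
\end{theorem}

The upper bound rests on the fact that for $k=1$ the left side of \eqref{eq:SS} can be replaced by $\sup u-\inf u$ (Lemma \ref{lem:k1}). We have not decided whether this persists for larger $k$.

\begin{openquestion}
Does $\sup u-\inf u\le c_k\|A_ku\|_{L^1}$ hold on $C_c^\infty(\R^N)$ when $k\ge2$?
\end{openquestion}

The main idea of the paper is to average $u$ over all dilations. This is a form of the classical integration along rays, and it produces an element of $\cU$ for any operator. Averaging over rotations was used in \cite{Sh}, and the proof of \eqref{eq:adams} follows the general scheme of \cite{Ad}.

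Section \ref{sec:prelim} contains the averaging lemma, the test functions and a one-dimensional lemma. In Section \ref{sec:pot} we construct optimal kernels and derive the estimates that we need from them. The theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

We write $B_r$ for the ball of radius $r$ about the origin, $|\cdot|_*$ for dual norms, and $\phi_r=r^{-N}\phi(\cdot/r)$ for the dilates of a convolution kernel $\phi$. Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. Let $\Sw_0$ consist of the Schwartz functions whose Fourier transform vanishes near $0$, and fix a real $\eta\in\Sw$ with $\widehat\eta=1$ near $0$. For $h\in\Sw$ we have $h-\eta_R*h\in\Sw_0$, and $\eta_R*h\to0$ in $L^r$ as $R\to\infty$ for all $1<r\le\infty$.

An operator $A$ of order $m$ is convolution with a distribution that is homogeneous of degree $-N-m$ and smooth away from the origin. It therefore acts on locally integrable functions of growth $O(|x|^s)$ with $s<m$, and $AU$ is smooth wherever $U$ is. We have $A[U(t\,\cdot)]=t^m(AU)(t\,\cdot)$, and in particular $A$ annihilates constants. If $h\in\Sw$, or if $h\in L^1$ has compact support, then $Ah=O(|x|^{-N-m})$ at infinity. The map $A:\Sw\to L^1$ is continuous. Splitting the kernel into a part near the origin and a tail also gives the following property:
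\begin{equation}\label{eq:cont}
\begin{gathered}
\text{if $U_j\to U$ in $C^\infty(\R^N\setminus\{0\})$ and $|U_j|\le C(1+|\log|x||)$,}\\
\text{then $AU_j(x)\to AU(x)$ for every $x\neq0$.}
\end{gathered}
\end{equation}
From \cite[Corollary 2.1 and Lemma 2.1]{SS} we take the formulas
\begin{equation}\label{eq:laplog}
(-\Delta)^{\alpha/2}\log\frac1{|x|}=\frac{\gamma(\alpha)}{\om}|x|^{-\alpha}\quad(0<\alpha<N),\qquad(-\Delta)^{N/2}\log|x|=0,
\end{equation}
valid for $x\ne0$.

We use the Hardy--Littlewood inequality $\int|f||g|\le\int_0^\infty f^*g^*$. We also use that $f\mapsto\int_0^\infty W(s)f^*(s)\,ds$ is a translation invariant seminorm when $W\ge0$ is nonincreasing. Such a functional does not increase under convolution with a probability density. If $H$ is homogeneous of degree $-N/r$, $1\le r\le\infty$, polar coordinates give
\begin{equation}\label{eq:hom}
H^*(s)=\|H\|_{L^r(\Sph)}(Ns)^{-1/r}.
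\end{equation}

\begin{lemma}\label{lem:avg}
For $u\in\Sw(\R^N;V)$ the function
\[
U(x)=\int_0^\infty\big(u(tx)-u(0)\one_{\{t<1\}}\big)\frac{dt}t
\]
belongs to $\cU$, with $v_U=u(0)$, and
\begin{equation}\label{eq:avg}
AU(x)=\int_0^\infty t^{m-1}(Au)(tx)\,dt,\qquad x\neq0.
\end{equation}
\end{lemma}

\begin{proof}
Let $U_j$ be the same integral over $(1/j,j)$. The expression in parentheses is bounded by $C\min\{1,t|x|\}$ for $t<1$ and by $C\min\{1,(t|x|)^{-1}\}$ for $t>1$. Hence $|U_j|\le C(1+|\log|x||)$. Differentiation under the integral shows that $U_j\to U$ in $C^\infty(\R^N\setminus\{0\})$. A change of variable gives $U(rx)=U(x)-u(0)\log r$, so $U\in\cU$ and $v_U=u(0)$. Finally $AU_j(x)=\int_{1/j}^jt^{m-1}(Au)(tx)\,dt$, and \eqref{eq:cont} applies.
\end{proof}

Conversely, every element of $\cU$ can be truncated to a test function. We take the difference of two dilates of one function, so that the error is controlled by scaling even when $A$ is nonlocal.

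\begin{proposition}\label{prop:test}
Let $U\in\cU$ and $0<\ve<1$. There is $u_\ve\in C_c^\infty(B_1;V)$, equal to $v_U\log(1/\ve)$ on $B_{\ve/2}$, such that
\begin{align}
\|Au_\ve\|_{L^p}&\le\|AU\|_{L^p(\Sph)}\big(\log(1/\ve)\big)^{1/p}+C,\label{eq:testp}\\
\|Au_\ve\|_{L^{p,1}}&\le N^{1/p'}\|AU\|_{L^p(\Sph)}\log(1/\ve)+C,\label{eq:testp1}
\end{align}
with $C$ independent of $\ve$.
\end{proposition}

\begin{proof}
Put $Y=(1-\chi)U\in C^\infty(\R^N;V)$ and
\[
u_\ve(x)=Y(x/\ve)-Y(x)+v_U\log(1/\ve).
\]
Since $U(x/\ve)=U(x)-v_U\log(1/\ve)$, this function is compactly supported in $B_1$. It has the stated value on $B_{\ve/2}$. Write $AY=\one_{\{|x|>1\}}AU+\rho$. The function $\rho$ is locally bounded and equals $-A(\chi U)$ for $|x|>1$. Thus $|\rho|\le C(1+|x|)^{-N-m}$ and $\rho\in L^p\cap L^{p,1}$. By homogeneity,
\[
Au_\ve=\one_{\{\ve<|x|\le1\}}AU+\ve^{-m}\rho(\cdot/\ve)-\rho .
\]
The $L^p$ and $L^{p,1}$ norms of the last two terms do not depend on $\ve$, and \eqref{eq:testp} follows. By \eqref{eq:hom}, the rearrangement of the first term is at most
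\[
\min\big\{C\ve^{-m},\ \|AU\|_{L^p(\Sph)}(Ns)^{-1/p}\big\},
\]
and it vanishes for $s>|B_1|$. Use the first bound for $s<\ve^N$ and the second for $s>\ve^N$ to get \eqref{eq:testp1}.
\end{proof}

The next statement is a version of the Adams--Garsia lemma \cite{Ad} with perturbed kernel, of the kind used in \cite{Fo,FM1}. We include a proof along the lines of \cite{Ad}.

\begin{lemma}\label{lem:AG}
Let $1<p<\infty$, $q=p'$ and $C_0,\delta>0$. For $\tau\ge0$ put
\[
b_\tau(y)=\one_{(0,\tau)}(y)+C_0\big(e^{-\delta|y|}+e^{-\delta|y-\tau|}\big).
\]
If $\psi\ge0$, $\int_\R\psi^p\le1$ and $g(\tau)=\int_\R b_\tau\psi$, then
$\int_0^\infty e^{g(\tau)^q-\tau}d\tau\le C(p,C_0,\delta)$.
\end{lemma}

\begin{proof}
There is $c\ge1$ such that $\int_\R(b_\tau^q-\one_{(0,\tau)})\le c$ for all $\tau$. In particular $g(\tau)^q\le\tau+c$. It thus suffices to show that the sets $Z_\lambda=\{\tau\ge0:g(\tau)^q\ge\tau-\lambda\}$ satisfy $|Z_\lambda|\le2H\lambda$ for $\lambda\ge c$, where $H\ge6$ is a large constant.

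If this fails, there are $\tau_1,\tau_2\in Z_\lambda$ with $\tau_1\ge H\lambda$ and $\tau_2-\tau_1\ge H\lambda$. Put $T=\tau_1+c$ and $\vartheta=\int_{\tau_1}^\infty\psi^p$. H\"older's inequality on both sides of $\tau_1$ gives
\begin{equation}\label{eq:holder}
g(\tau)\le T^{1/q}(1-\vartheta)^{1/p}+(\tau-\tau_1+c)^{1/q}\vartheta^{1/p},\qquad\tau\ge\tau_1.
\end{equation}
Take $\tau=\tau_1$ and divide by $T^{1/q}$. By Young's inequality,
\[
1-\frac{2\lambda}T\le1-\frac\vartheta p+\Big(\frac cT\Big)^{1/q}\vartheta^{1/p}\le1-\frac\vartheta{2p}+C_p\frac cT .
\]
Hence $\vartheta\le C_1\lambda/T$ with $C_1=C_1(p)$. Let $z=(\tau_2-\tau_1+c)/T$. Then $\vartheta\le(C_1/H)\min\{1,z\}$ and $\tau_2-\lambda\ge T(1+z/2)$. So \eqref{eq:holder} with $\tau=\tau_2$ yields
\[
(1+z/2)^{1/q}-1\le(C_1/H)^{1/p}\min\{z,z^{1/q}\}.
\]
The ratio of the left side to $\min\{z,z^{1/q}\}$ has a positive lower bound on $(0,\infty)$. This is a contradiction when $H$ is large.
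\end{proof}

\section{Optimal Kernels and Potential Estimates}\label{sec:pot}

In \cite{Sh,SS} the kernel representing $u$ comes from an explicit equation satisfied by $\log|x|$. For a general operator we obtain it by duality from \eqref{eq:Lambda}.

\begin{proposition}\label{prop:kernel}
Suppose that $\Lambda=\Lambda(A)>0$, and put $\kappa=N^{-1/p'}\Lambda^{-1}$. For every $\ell\in V^*$ with $|\ell|_*\le1$ there is an $E^*$-valued function $K_\ell$, homogeneous of degree $m-N$, such that $K_\ell^*(s)\le\kappa s^{-1/p'}$ and
\begin{equation}\label{eq:rep}
\ell\cdot u(x)=\int_{\R^N}K_\ell(y)\cdot Au(x+y)\,dy,\qquad u\in\Sw(\R^N;V).
\end{equation}
\end{proposition}

\begin{proof}
We have $\Lambda|v_U|\le\|AU\|_{L^p(\Sph)}$ for all $U\in\cU$. So $AU|_\Sph\mapsto\ell\cdot v_U$ is a well defined linear functional of norm at most $1/\Lambda$ on a subspace of $L^p(\Sph;E)$. By the Hahn--Banach theorem it is represented by some $K_\ell\in L^{p'}(\Sph;E^*)$ of norm at most $1/\Lambda$. Extend $K_\ell$ homogeneously with degree $m-N=-N/p'$. The bound on $K_\ell^*$ is then \eqref{eq:hom}. Lemma \ref{lem:avg} gives
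\[
\ell\cdot u(0)=\int_\Sph\int_0^\infty t^{m-1}K_\ell(\theta)\cdot Au(t\theta)\,dt\,d\theta=\int_{\R^N}K_\ell\cdot Au,
\]
and \eqref{eq:rep} follows by translation.
\end{proof}

Three things prevent us from applying Adams' argument directly to \eqref{eq:rep}. The kernel has no known regularity on the sphere, the relevant $\ell$ depends on $x$, and $Au$ need not vanish outside the support of $u$. For elliptic $A$ we handle these by using $K_\ell$ only at intermediate scales, and a smooth but non-optimal kernel elsewhere.

Let $m<N$, let $A$ be elliptic and write $q=p'$. The inverse Fourier transform $G$ of $(a^*a)^{-1}a^*$ is smooth away from $0$ and homogeneous of degree $m-N$, and $u=G*Au$ for $u\in\Sw$. Consequently $\|u\|_{L^\infty}\le C\|Au\|_{L^{p,1}}$, and \eqref{eq:testp1} shows that $\Lambda(A)>0$. Let $P$ be the multiplier with symbol $a(a^*a)^{-1}a^*$, so that $PA=A$. It is the sum of a constant matrix and a singular integral whose kernel is $O(|x|^{-N})$, and it is bounded on $L^r$ for $1<r<\infty$ \cite[Chapters II, III]{St}.

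Fix $\phi\in C_c^\infty(\R^N)$ with $0\le\phi\le\frac12$ and $\int\phi=1$. For a small $\delta\in(0,\min\{1/p,1/q\})$ define $q_0<q<q_1$ by $1/q_0=1/q+\delta$ and $1/q_1=1/q-\delta$, and put
\[
\cE_t(f)=\int_0^\infty\min\big\{(s/t)^\delta,(t/s)^\delta\big\}\,s^{-1/q}f^*(s)\,ds,\qquad t>0.
\]
The weight in this integral is nonincreasing in $s$. Since $W^*(s)\le s^{-1/r}\|W\|_{L^r}$, we have
\begin{equation}\label{eq:err}
\int|W||f|\le\big(\|W\|_{L^{q_0}}+\|W\|_{L^{q_1}}\big)\,\cE_1(f).
\end{equation}

\begin{lemma}\label{lem:loc}
Let $A$ be elliptic of order $m<N$, and let $\delta$ be small enough. For $u\in\Sw$ and $f=Au$,
\begin{align}
\|u-\phi*u\|_{L^\infty}&\le\kappa\int_0^1s^{-1/q}f^*(s)\,ds+C\cE_1(f),\label{eq:loc1}\\
\frac1t\int_F|u-\phi_r*u|&\le C\cE_t(f)\qquad\text{whenever }|F|\le t=r^N.\label{eq:loc2}
\end{align}
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{eq:GP}
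\ell\cdot(G*h)(0)=\int K_\ell\cdot Ph,\qquad h\in\Sw(\R^N;E).
\end{equation}
For $h\in\Sw_0$ this is \eqref{eq:rep} applied to $G*h\in\Sw$. The general case follows by approximating $h$ with $h-\eta_R*h$, because $G$ and $K_\ell$ belong to $L^{q_0}+L^{q_1}$.

Apply \eqref{eq:GP} to $h=\chi f$. As $Pf=f$, we have $Ph=\chi f+[P,\chi]f$. Together with $u=G*f$ this gives
\begin{multline*}
\ell\cdot(u-\phi*u)(0)=\int\chi K_\ell\cdot f+\int K_\ell\cdot[P,\chi]f\\
+\ell\cdot\int\big((1-\chi(z))G(-z)-(\phi*G)(-z)\big)f(z)\,dz.
\end{multline*}
The first term is at most $\kappa\int_0^{|B_1|}s^{-1/q}f^*$, which is bounded by the right side of \eqref{eq:loc1}. The kernel in the third term is $O((1+|z|)^{m-N-1})$, so it lies in $L^{q_0}\cap L^{q_1}$ for small $\delta$. The second term is at most $C\int W|f|$, where
\[
W(z)=\int|K_\ell(y)|_*\frac{|\chi(y)-\chi(z)|}{|y-z|^N}\,dy .
\]
For $|z|\ge2$ we have $W(z)\le C|z|^{-N}$. For $|z|<2$ we have
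\[
W\le C+C\big(|K_\ell|_*\one_{B_3}\big)*\big(|\cdot|^{1-N}\one_{B_5}\big).
\]
The first factor of the convolution is bounded in $L^r$ for each $r<q$, uniformly in $\ell$. The second lies in $L^r$ for each $r<N/(N-1)$. By Young's inequality, $W$ is bounded in $L^{q_0}\cap L^{q_1}$ for small $\delta$, uniformly in $\ell$. Now \eqref{eq:loc1} follows from \eqref{eq:err} on taking the supremum over $\ell$ and translating.

By scaling, it is enough to prove \eqref{eq:loc2} for $t=r=1$. The kernel $J=G-\phi*G$ satisfies $|J(z)|\le C|z|^{m-N}(1+|z|)^{-1}$, so $J\in L^{q_0}$. We have $\int_F|J*f|\le C\int W|f|$, now with $W(z)=\int_F|J(x-z)|\,dx$. Since $|F|\le1$, Young's inequality bounds the norms of $W$ in $L^{q_0}$ and $L^{q_1}$ by $\|J\|_{L^{q_0}}$. We conclude by \eqref{eq:err}.
\end{proof}

\begin{proposition}\label{prop:rearr}
Let $A$ be elliptic of order $m<N$, let $|\Omega|=1$, $u\in C_c^\infty(\Omega;V)$ and $f=Au$. Then
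\begin{equation}\label{eq:rearr}
u^*(t)\le\kappa\int_t^1s^{-1/q}f^*(s)\,ds+C\cE_1(f)+C\cE_t(f),\qquad0<t<1.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:loc2} with $F=\Omega$,
\[
2\|\phi*u\|_{L^\infty}\le\|u\|_{L^1}\le C\cE_1(f)+\|\phi*u\|_{L^\infty},
\]
so $\|\phi*u\|_{L^\infty}\le C\cE_1(f)$. Let $r=t^{1/N}$ and apply \eqref{eq:loc1} to $\phi_r*u$. Since $\cE_1(\phi_r*f)\le\cE_1(f)$, we get
\[
\|\phi_r*u\|_{L^\infty}\le\kappa\int_0^1s^{-1/q}(\phi_r*f)^*(s)\,ds+C\cE_1(f).
\]
The weight $\max\{s,t\}^{-1/q}\one_{(0,1)}(s)$ is nonincreasing. Also $\|\phi_r*f\|_{L^\infty}\le t^{-1}\int_0^tf^*$, because $0\le\phi_r\le1/t$ and $\int\phi_r=1$. Therefore
\begin{align*}
\int_0^1s^{-1/q}(\phi_r*f)^*\,ds&\le\int_0^1\max\{s,t\}^{-1/q}f^*\,ds+pt^{1/p}\|\phi_r*f\|_{L^\infty}\\
&\le\int_t^1s^{-1/q}f^*\,ds+(1+p)\,t^{-1/q}\int_0^tf^*\,ds,
\end{align*}
and $t^{-1/q}\int_0^tf^*\le\cE_t(f)$ because $\delta<1/q$. Finally,
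\[
u^*(t)\le\sup_{|F|=t}\frac1t\int_F|u|\le\|\phi_r*u\|_{L^\infty}+C\cE_t(f)
\]
by \eqref{eq:loc2}.
\end{proof}

We now return to the operators $A_k$. On radial functions they are convolutions in the variable $t=\log|x|$, and we need their expansion on slowly varying functions. Below, $O_1(\cdot)$ denotes a bound in $L^1(\R)$.

\begin{lemma}\label{lem:radial}
Let $2\le k\le N$. Then $\sigma_k>0$. There are orthogonal unit vectors $e,\nu\in\R^{N^k}$, a vector $M_3\in\R^{N^k}$, and an $\R^{N^k}$-valued convolution operator $\cT$ on $\R$, with transpose $\cT^*$, that have the following properties.

\emph{(a)} If $u(x)=g(\log|x|)$ belongs to $C_c^\infty(\R^N)$, then
\[
\int_\R|\cT g|=c_k\|A_ku\|_{L^1},\qquad\int_\R\cT g=u(0)\,e.
\]

\emph{(b)} Let $\psi(t)=\Psi(t/L)$, where $L\ge1$ and $\Psi'$ ranges over a bounded subset of $C_c^\infty(\R)$. For scalar and for vector-valued $\psi$ respectively,
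\begin{align*}
\cT\psi&=-e\psi'+\sigma_k\nu\psi''+M_3\psi'''+O_1(L^{-3}),\\
\cT^*\psi&=e\cdot\psi'+\sigma_k\nu\cdot\psi''+O_1(L^{-2}).
\end{align*}
\end{lemma}

\begin{proof}
Differentiating along the $x_1$-axis gives
\[
T_k(s)_{1\cdots1}=(s-1)(s-2)\cdots(s-k+1)=(s-1)\,T_k(s)_{1\cdots122}.
\]
These two components are nonzero at $s=k-N\le0$, and their ratio has nonzero derivative. Hence $\sigma_k>0$.

Define $\langle\mathcal K,g\rangle=\om c_k\,A_k[g(\log|\cdot|)](e_1)$ and $\cT g(t)=\langle\mathcal K,g(t+\cdot)\rangle$. For $u=g(\log|x|)$ we then have
\[
\cT g(t)=\om c_k\,e^{Nt}(A_ku)(e^te_1).
\]
The kernel of $A_k$ is $O(|x|^{-2N})$ away from the origin. It follows that $\mathcal K$ is the sum of a compactly supported distribution and a function that is $O(e^{-N|t|})$. Let $M_j=\langle\mathcal K,t^j\rangle/j!$. Then $M_0=0$, and $M_1=\om c_k(A_k\log|x|)(e_1)$ is a unit vector by \eqref{eq:laplog} and the definition of $c_k$. Put $e=-M_1$. The first identity in (a) holds because $|A_ku|$ is radial. The second is \eqref{eq:avg}, since for radial $u$ the function $U$ equals $u(0)\log(1/|x|)$ plus a constant.

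For small $s$ the function $(-\Delta)^{(N-k)/2}|x|^s$ is radial and homogeneous of degree $s+k-N$. Hence, for small $s\neq0$,
\[
M_1+M_2s+\dots=s^{-1}\om c_k(A_k|x|^s)(e_1)
\]
is a scalar multiple of $T_k(s+k-N)$. So the component of $M_2$ orthogonal to $M_1$ has length $\sigma_k$. Replacing $\cT g(t)$ by $\cT g(t+\tau)$ preserves (a) and changes $M_2$ into $M_2+\tau M_1$. We may thus assume that $M_2=\sigma_k\nu$, with $\nu$ a unit vector orthogonal to $e$.

Subtract from $\mathcal K$ the combination of $\delta_0,\dots,\delta_0^{(J)}$ that has the same moments up to order $J$. What remains is the $(J+1)$st derivative of a distribution that is again the sum of a compactly supported one and an exponentially decaying function. Convolution with such a distribution is bounded from $W^{n_0,1}$ to $L^1$ for some $n_0$. Therefore
\[
\Big\|\cT\psi-\sum_{j=1}^JM_j\psi^{(j)}\Big\|_{L^1}\le C\|\psi^{(J+1)}\|_{W^{n_0,1}}=O(L^{-J}).
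\]
The same holds for $\cT^*$ with coefficients $(-1)^jM_j$. Taking $J=3$ and $J=2$ gives (b).
\end{proof}

For $k=1$ we use the explicit representation found in \cite{GS,SS}, together with a truncation.

\begin{lemma}\label{lem:k1}
Let $u\in\Sw(\R^N)$ and $g=(-\Delta)^{(N-1)/2}u$. Then
\begin{equation}\label{eq:k1}
u(x)=-c_1\int_{\R^N}\nabla g(x+y)\cdot\frac y{|y|}\,dy
\qquad\text{and}\qquad
\sup u-\inf u\le c_1\|A_1u\|_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $u=I_{N-1}g$, $g\in W^{1,1}\cap L^\infty$ and $c_1^{-1}=(N-1)\gamma(N-1)$. Since $\operatorname{div}(y/|y|)=(N-1)/|y|$, integration by parts gives the identity. The same computation for $g^\pm$ gives $\pm u\le I_{N-1}g^\pm\le c_1\|\nabla g^\pm\|_{L^1}$. Add these two bounds and use $|\nabla g^+|+|\nabla g^-|=|\nabla g|$ a.e.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
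There is nothing to prove in \eqref{eq:main} if $\Lambda(A)=0$. Otherwise, Proposition \ref{prop:kernel} and the Hardy--Littlewood inequality give $\ell\cdot u(x)\le\kappa\|Au\|_{L^{p,1}}$ whenever $|\ell|_*\le1$. This is \eqref{eq:main}.

Suppose that $c\|u\|_{L^\infty}\le\|Au\|_{L^{p,1}}$ for all test functions, and let $U\in\cU$ with $|v_U|=1$. Insert the functions $u_\ve$ of Proposition \ref{prop:test}, divide by $\log(1/\ve)$ and let $\ve\to0$. By \eqref{eq:testp1}, $c\le N^{1/p'}\|AU\|_{L^p(\Sph)}$. Hence $c\le N^{1/p'}\Lambda(A)$.

Let $A$ be isotropic. By \eqref{eq:cont}, the identity $|A(U\circ Q)|=|AU|\circ Q$ extends to $U\in\cU$, away from the origin. The mean of $U\circ Q$ over $O(N)$ is $v_U\log(1/|x|)$ plus a constant. By Minkowski's inequality, this averaging does not increase $\|AU\|_{L^p(\Sph)}$. So the infimum in \eqref{eq:Lambda} is attained at $w=0$. As $|A\log|x||$ is radial, \eqref{eq:iso} follows.
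\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:SS}]
The operator $A_{k,m}$ is isotropic, and by \eqref{eq:laplog}
\[
\big|A_{k,m}\log|x|\big|_{|x|=1}=\om^{-1}\gamma(m-k)\sqrt{\lambda_N^{k-m,k}}.
\]
Insert this in \eqref{eq:iso}. For $m=N$ we get $\Lambda(A_k)=1/c_k$ when $1\le k<N$. For $k=N$ the same equality is \eqref{eq:iso} itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rem}]
Let $k\ge2$ and write $\sigma=\sigma_k$.

\emph{Step 1: the lower bound.} Let $\cL(u)\le L$ with $L\ge1$. After a translation, a dilation and multiplication by a constant, we may assume
\[
u(0)=\|u\|_{L^\infty}=\|\nabla u\|_{L^\infty}=1,\qquad\|u\|_{L^1}\le e^{NL}.
\]
Let $g(t)$ be the mean of $u$ over the sphere of radius $e^t$. Then $|g|\le1$, $|g(t)-1|\le e^t$ and $\om\int|g|e^{Nt}dt\le e^{NL}$. Hence
\begin{equation}\label{eq:tails}
\int_{-\infty}^0|g-1|\,dt+\int_L^\infty|g|\,dt\le C.
\end{equation}
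Averaging over rotations does not increase $\|A_ku\|_{L^1}$, so $c_k\|A_ku\|_{L^1}\ge\int|\cT g|$.

We test $\cT g$ against a unit vector that turns slowly away from $e$. Fix $0<b<\pi$ and $\Theta\in C_c^\infty(\R)$ with
\[
\Theta(s)=2\sigma b\tan\big(b(s-\tfrac12)\big)\qquad\text{for }0\le s\le1.
\]
Then $Q=\sigma\Theta'-\frac12\Theta^2$ is equal to the constant $2\sigma^2b^2$ on $[0,1]$. Put
\[
\theta(t)=L^{-1}\Theta(t/L),\qquad\psi=(\cos\theta-1)\,e+(\sin\theta)\,\nu .
\]
Lemma \ref{lem:radial}(b) applies to $L\psi$ and gives
\[
\cT^*\psi=(\cos\theta)'+\sigma(\sin\theta)''+O_1(L^{-3})=L^{-3}Q'(t/L)+O_1(L^{-3}).
\]
Since $|e+\psi|=1$, Lemma \ref{lem:radial}(a) yields
\[
\int|\cT g|\ge\int\cT g\cdot(e+\psi)=1+L^{-3}\int g(t)Q'(t/L)\,dt+O(L^{-3}).
\]
The last integrand vanishes on $[0,L]$. By \eqref{eq:tails}, the integral equals
\[
\int_{-\infty}^0Q'(t/L)\,dt+O(1)=LQ(0)+O(1).
\]
Thus $D_k(L)\ge2\sigma^2b^2L^{-2}-CL^{-3}$, with $C=C(N,k,b)$. Letting $L\to\infty$ and then $b\to\pi$ gives $\liminf L^2D_k(L)\ge2\pi^2\sigma^2$.

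\emph{Step 2: the upper bound.} Let $\alpha=\zeta^4$, where $\zeta\in C_c^\infty(0,1)$ and $\int\alpha=1$. Put $g(t)=\int_{t/L}^\infty\alpha$ and $u(x)=g(\log|x|)$. Then $u\in C_c^\infty(B_{e^L})$, $u=1$ on $B_1$, $\|u\|_{L^\infty}=1$ and $\|\nabla u\|_{L^\infty}\le C/L$. So $\cL(u)\le L$ for large $L$. By Lemma \ref{lem:radial}(b),
\[
\cT g(t)=L^{-1}(\alpha e+Y)(t/L)+O_1(L^{-3}),\qquad Y=-L^{-1}\sigma\alpha'\nu-L^{-2}\alpha''M_3 .
\]
We have $(\alpha')^2+(\alpha'')^2\le C\alpha$, so $Y=0$ where $\alpha=0$. Where $\alpha>0$,
\[
|\alpha e+Y|\le\frac\alpha2+\frac{|\alpha e+Y|^2}{2\alpha}=\alpha+e\cdot Y+\frac{|Y|^2}{2\alpha}.
\]
Since $\int Y=0$, it follows that
\[
c_k\|A_ku\|_{L^1}\le1+\frac{\sigma^2}{2L^2}\int_{\{\alpha>0\}}\frac{(\alpha')^2}\alpha+O(L^{-3})
=1+\frac{2\sigma^2}{L^2}\int_0^1\big((\zeta^2)'\big)^2+O(L^{-3}).
\]
Cutting off $(\sqrt2\sin\pi s)^{1/2}$ near the endpoints and normalizing, we can make $\zeta^2$ as close as we like to $\sqrt2\sin\pi s$ in $H^1_0(0,1)$. The last integral then tends to $\pi^2$. Hence $\limsup L^2D_k(L)\le2\pi^2\sigma^2$.

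\emph{Step 3: strictness in $X^{N,k}$.} Suppose that some nonzero $u\in X^{N,k}$ gives equality. We may assume $u(0)=1=c_k\|A_ku\|_{L^1}$. After averaging over rotations we may also assume $u=g(\log|x|)$, where $g$ is bounded, $g(-\infty)=1$ and $g(+\infty)=0$. Lemma \ref{lem:radial}(a) extends to $u$ by density, and so does the identity $\int\cT g\cdot\psi=\int g\,\cT^*\psi$ for $\psi\in C_c^\infty$.

From $\int\cT g=e$ and $\int|\cT g|\le1$ we get $\cT g=|\cT g|e$ a.e., so $\cT g\cdot\nu=0$. Take $\psi(t)=\Theta(t/L)\nu$, with $\Theta\in C_c^\infty(\R)$ and $\Theta'(0)=1$. By Lemma \ref{lem:radial}(b),
\[
0=L\int g\,\cT^*\psi=\sigma\int g(Ls)\Theta''(s)\,ds+O(L^{-1}).
\]
The right side tends to $\sigma>0$ as $L\to\infty$, a contradiction. This proves (i).

\emph{Step 4: the case $k=1$.} The identity in \eqref{eq:k1} extends by density to $u\in X^{N,1}$. Here $g=(-\Delta)^{(N-1)/2}u$ is an element of $L^{N/(N-1)}$ with $\nabla g=A_1u\in L^1$. Since $u\in C_0$, equality holds in \eqref{eq:SS} exactly when $|u(x)|=c_1\|\nabla g\|_{L^1}$ for some $x$. By \eqref{eq:k1} this means that
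\[
\nabla g(x+y)=\mp|\nabla g(x+y)|\,\frac y{|y|}\qquad\text{for a.e.\ }y,
\]
with a fixed sign. Equivalently, $\pm g$ is radial and nonincreasing about $x$.

Finally, let $g\in C_c^\infty(\R^N)$. The functions $I_{N-1}(g-\eta_R*g)$ lie in $\Sw\subset X^{N,1}$. They converge in $X^{N,1}$ as $R\to\infty$, because $\|\nabla\eta_R*g\|_{L^1}\le C/R$. By \eqref{eq:k1} the limit is $I_{N-1}g$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adams}]
We saw in Section \ref{sec:pot} that $\Lambda(A)>0$ for elliptic $A$. Inequality \eqref{eq:adams} is trivial if $\Lambda(A)=0$, so assume $\Lambda(A)>0$. By scaling we may take $|\Omega|=1$. Put $f=Au$ and $q=p'$, and note that $\beta(A)=\kappa^{-q}$.

If $A$ is elliptic, Proposition \ref{prop:rearr} gives \eqref{eq:rearr}. If $A$ is a differential operator and $V=\R$, we apply O'Neil's inequality \cite{ON},
\[
(K*f)^*(t)\le\frac1t\int_0^tK^*\int_0^tf^*+\int_t^\infty K^*f^*,
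\]
to \eqref{eq:rep} with $\ell=1$. In this case $f$ is supported in $\Omega$, so $f^*=0$ on $(1,\infty)$. We again obtain \eqref{eq:rearr}.

Substitute $t=e^{-\tau}$, $s=e^{-y}$ and $\psi(y)=s^{1/p}f^*(s)$. Then $\int_\R\psi^p\le1$. Inequality \eqref{eq:rearr} becomes $u^*(e^{-\tau})\le\kappa g(\tau)$, with $g$ as in Lemma \ref{lem:AG}. Therefore
\[
\int_\Omega e^{\beta(A)|u|^q}dx=\int_0^1e^{(u^*(t)/\kappa)^q}dt\le\int_0^\infty e^{g(\tau)^q-\tau}d\tau\le C.
\]

For optimality, let $A$ be arbitrary and $\beta>\beta(A)$. After a translation and a dilation, $B_1\subset\Omega$. Choose $U\in\cU$ with $|v_U|=1$, and a number $b>\|AU\|_{L^p(\Sph)}$, such that $Nb^q<\beta$. By \eqref{eq:testp}, the function $u=b^{-1}(\log(1/\ve))^{-1/p}u_\ve$ satisfies $\|Au\|_{L^p}\le1$ for small $\ve$. On $B_{\ve/2}$ we have $|u|^q=b^{-q}\log(1/\ve)$. Hence
\[
\int_\Omega e^{\beta|u|^q}dx\ge|B_{1/2}|\,\ve^{N-\beta b^{-q}}\longrightarrow\infty\qquad\text{as }\ve\to0.\qedhere
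\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bmo}]
Consider the isotropic operator $\mathbb A=\big((-\Delta)^{N/2},A_1\big)$ of order $N$, with the Euclidean norm on $\R^{1+N}$. The space $\Sw_0$ is dense in $\mathcal H^1$ \cite[Chapter VII, \S3]{St}. The map $f\mapsto\varphi=\Phi*f$ is a bijection of $\Sw_0$, and
\[
(f,\mathcal Rf)=\mathbb A\varphi,\qquad\int u_\mu f=\int\varphi\,d\mu .
\]
The second identity follows from Fubini's theorem and $\int f=0$. Consequently
\begin{equation}\label{eq:dual}
|u_\mu|_{BMO}=\sup\Big\{\int\varphi\,d\mu:\ \varphi\in\Sw,\ \|\mathbb A\varphi\|_{L^1}\le1\Big\}.
\end{equation}
Here we have replaced $\Sw_0$ by $\Sw$. This is allowed because $\eta_R*\varphi\to0$ uniformly and $\|\mathbb A(\eta_R*\varphi)\|_{L^1}\le CR^{-N}$.

Let $\varphi$ be as in \eqref{eq:dual}. Then $\inf\varphi\le0\le\sup\varphi$, and Lemma \ref{lem:k1} gives
\[
\int\varphi\,d\mu\le\mu^+(\R^N)\sup\varphi-\mu^-(\R^N)\inf\varphi\le c_1\max\{\mu^+(\R^N),\mu^-(\R^N)\}.
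\]
This is the upper bound.

By \eqref{eq:iso} and \eqref{eq:laplog}, $\Lambda(\mathbb A)=\Lambda(A_1)=1/c_1$. So for every $\ve>0$, Theorem \ref{thm:main} provides $\varphi\in C_c^\infty(\R^N)$ with $\|\mathbb A\varphi\|_{L^1}=1$ and $\varphi(0)>c_1-\ve$. The functions $\pm\varphi((x-x_0)/r)$ are admissible in \eqref{eq:dual} for all $r>0$. Their integrals against $\mu$ tend to $\pm\varphi(0)\mu(\R^N)$ as $r\to\infty$, and to $\pm\varphi(0)\mu(\{x_0\})$ as $r\to0$. This is the lower bound. The two bounds coincide for $\mu\ge0$, and also for $\mu=\delta_x-\delta_y$ with $x\neq y$ and $x_0=x$.
\end{proof}

\end{document}
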